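\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}

\title{Structural stability of arcs of diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stable arc, flip, saddle-node, transversality, DA diffeomorphism.}

\subjclass[2020]{37C20; 37G10; 37D20.}

\begin{abstract}
We prove that a smooth arc of diffeomorphisms of a closed manifold is
structurally stable if it satisfies a pointwise transversality
condition away from generically unfolded flips and saddle-nodes. The
limit sets may be infinite and the flips may have homoclinic orbits.
In particular, every torus of dimension at least two carries a
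structurally stable arc from an Anosov diffeomorphism to a DA
diffeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed $C^\infty$ manifold. An \emph{arc} is a $C^\infty$
family $f=(f_\mu)_{\mu\in[0,1]}$ of diffeomorphisms of $M$. A
\emph{conjugacy} from $f$ to an arc $\tilde f$ is a homeomorphism
$(x,\mu)\mapsto(h_\mu(x),\kappa(\mu))$ of $M\times[0,1]$ such that
$\tilde f_{\kappa(\mu)}h_\mu=h_\mu f_\mu$. The arc $f$ is
\emph{structurally stable} if, for every $\varepsilon>0$, every arc
sufficiently $C^\infty$ close to $f$ is conjugate to $f$ by a
conjugacy $\varepsilon$-close to the identity.

A single diffeomorphism is structurally stable if it satisfies Axiom A
and strong transversality, by the theorem of Robbin and Robinson
\cite{Rb,Ro1}. For arcs, Newhouse, Palis and Takens \cite{NPT1,NPT2}
characterized stability when all limit sets consist of finitely many
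orbits. The bifurcations allowed are flips and noncritical
saddle-nodes, with transversal invariant manifolds and no cycles.
Robinson \cite{Ro2} extended their stability theorem for saddle-nodes
to infinite nonwandering sets, assuming that the saddle-node appears
away from the rest of the nonwandering set, which is hyperbolic.

These results leave open the stability of bifurcations that take place
inside a nontrivial basic set. The standard example is the passage
from an Anosov diffeomorphism to a DA diffeomorphism of Smale
\cite{Sm}. Following a suggestion in \cite{NPT2}, Nozdrinova, Pochinka
and Tsaplina \cite{No} made this passage along a \emph{mildly} stable
arc, which means that $h_\mu$ is not required to be continuous in
$\mu$. In this paper we prove a stability theorem in which the
bifurcating orbit need not be isolated in the nonwandering set.

To state it, let $\gamma$ be a periodic orbit of $f_{\mu_0}$ of period
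$k$ with exactly one multiplier on the unit circle, counted with
multiplicity. Let $\phi_\mu(z)$ be the restriction of $f_\mu^k$ to a
parameter dependent center manifold at a point of $\gamma$. The orbit
is a \emph{generically unfolded saddle-node} if $\phi'=1$,
$\phi''\neq0$ and $\partial_\mu\phi\neq0$ at that point. It is a
\emph{generically unfolded flip} if $\phi'=-1$,
$(\phi\circ\phi)'''\neq0$, and the multiplier of the continuation of
$\gamma$ crosses $-1$ with nonzero speed. For fixed $\mu$ and $x\in M$
put
\begin{align*}
E^s_x&=\{v\in T_xM:\lim_{n\to+\infty}|Tf_\mu^n(v)|=0\},\\
E^{ss}_x&=\{v\in T_xM:\limsup_{n\to+\infty}|Tf_\mu^n(v)|^{1/n}<1\},
\end{align*}
and define $E^u_x$, $E^{uu}_x$ in the same way with $f_\mu^{-1}$. We
call $f$ \emph{transversal at $\mu$} if
\begin{equation}\label{E:T}
T_xM=E^s_x+E^u_x\quad\text{for all }x\in M\setminus\gamma,
\end{equation}
where either $\gamma=\emptyset$, or $0<\mu<1$ and $\gamma$ is a
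generically unfolded saddle-node or flip of $f_\mu$. We call $f$
\emph{exponentially transversal at $\mu$} if moreover
$T_xM=E^{ss}_x+E^{uu}_x$ for all $x\notin\gamma$. For
$\gamma=\emptyset$, condition \eqref{E:T} is Ma\~n\'e's
characterization of Axiom A with strong transversality \cite{Ma}.

\begin{theorem}\label{T:main}
Let $f$ be an arc which is transversal at every $\mu\in[0,1]$, and
exponentially transversal whenever $\gamma$ is a saddle-node. Then $f$
is structurally stable.
\end{theorem}

When $\gamma$ is isolated, the hypotheses are the usual transversality
and noncriticality conditions, and the saddle-node case is essentially
that of \cite{Ro2}. At a flip, however, \eqref{E:T} allows homoclinic
orbits. Thus the absence of cycles is not necessary for the stability
of an arc, as the next theorem shows.

\begin{theorem}\label{T:DA}
Let $A$ be a hyperbolic automorphism of $\mathbb{T}^d$, $d\geq2$,
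whose stable space is a line with negative eigenvalue. There is a
structurally stable arc $f$ with $f_0=A$ such that $f_1$ has a source,
and the complement of the basin of this source is a hyperbolic
attractor with one-dimensional stable bundle. The only bifurcation of
$f$ is a flip with transversal homoclinic points.
\end{theorem}

The exponential condition in Theorem \ref{T:main} cannot be dropped,
since critical saddle-nodes give rise to moduli \cite{NPT2}. It can be
dropped if the arc is stopped at the saddle-node. The resulting
property is the left stability studied in \cite{NPT2} for arcs
starting at Morse--Smale diffeomorphisms. In the following statement
the saddle-node may lie inside a basic set.

\begin{theorem}\label{T:left}
Suppose that $f$ satisfies the hypotheses of Theorem \ref{T:main} for
$\mu<\mu_1$, and is transversal at $\mu_1$ with a saddle-node which
splits into two periodic orbits for $\mu<\mu_1$. Then for every
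$\varepsilon>0$ and every arc $\tilde f$ sufficiently close to $f$,
there exist $\tilde\mu_1$ and a conjugacy from $f|_{[0,\mu_1]}$ to
$\tilde f|_{[0,\tilde\mu_1]}$ which is $\varepsilon$-close to the
identity.
\end{theorem}

We prove sufficient conditions only. No converse to Theorem
\ref{T:main} is claimed.

The proof uses the homotopy method, as in Moser \cite{Mo}. We put $f$
in a family $f_{\mu,t}$ and construct a continuous invariant vector
field covering $\partial_t$. The field is log-Lipschitz for Robbin's
orbit metric \cite{Rb}, and this makes it uniquely integrable. The
construction has three steps.

In Section 2 we find the vector field on the center manifold. This is
an infinitesimal version, with a modulus of continuity, of the local
stability theorems in \cite{NPT2}.

In Section 3 we extend it to $M$, with an error that is exponentially
small during long passages near $\gamma$. Here we use a map which
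contracts one norm and preserves a ball of another, an argument that
An \cite[Lemma 4.1]{An} extracted from \cite{Rb,Ro1}.

In Section 4 we remove the error. As in \cite{Rb,An}, we need a right
inverse of the linearized conjugacy operator which preserves a modulus
of continuity. We patch local approximate inverses by a partition of
unity and then sum a Neumann series. Tikhomirov \cite{Ti1,Ti2} uses
such a scheme under generalized hyperbolicity. The difficulty here is
the neutral direction: an error which enters a neighborhood of a flip
has to be carried through a passage of unbounded length, and it decays
only polynomially.

The three theorems are deduced in Section 5. The letters $C$ and $c$
denote positive constants which may change from line to line. We put
$\omega(s)=s(1+|\log s|)$ and $\omega(0)=0$.

\section{Vector fields on the center manifold}

In this section $\phi=\phi_{\mu,t}(z)$ is a $C^r$ germ at $0\in\R^3$
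such that $\phi_{\mu,0}$ generically unfolds a saddle-node or a flip.
Primes denote derivatives in $z$. Center manifolds of any finite class
exist, so $r$ is at our disposal. We call a germ \emph{regular} if its
class of differentiability tends to infinity with $r$, and we take $r$
so large that the finitely many regular germs below are $C^3$. A
\emph{unit} is a regular germ which is nonzero at $0$. Let
$(e,\sigma)=(1,1)$ for a saddle-node and $(e,\sigma)=(2,-1)$ for a
flip.

\begin{lemma}\label{L:form}
After a regular parameter dependent change of the coordinate $z$, and
a regular change of parameter $\nu=\pm(\mu-\mu_1(t))$, we have
$$\phi=\sigma z+Qb,\qquad Q=z^{e-1}P,\qquad P=z^2+\nu,$$
where $b$ is a unit, positive in the case of a saddle-node.
\end{lemma}

\begin{proof}
For a saddle-node let $G=\phi-z$. For a flip move the fixed point to
$z=0$ and let $G=(\phi^2-z)/z$. In both cases $G=G'=0$, $G''\neq0$ and
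$\partial_\mu G\neq0$ at the origin. So $\{G=0\}$ is the graph of a
function $\mu(z,t)$ with a nondegenerate critical point in $z$. For a
flip this point is $z=0$, because $(\phi^2)''(0)=0$ whenever
$\phi'(0)=-1$. The Morse lemma with parameters turns $\{G=0\}$ into
$\{P=0\}$. For $\nu<0$ the points $\pm\sqrt{-\nu}$ are fixed by $\phi$
if $e=1$ and are exchanged if $e=2$. Hence $Q$ divides
$\phi-\sigma z$. The quotient is a unit since the unfolding is
generic. If $e=1$, its sign is reversed by $z\mapsto-z$.
\end{proof}

Let $\Phi=\phi^e$ and $g=\Phi-z$. We have
\begin{equation}\label{E:Theta}
P\circ\phi=P\Theta,\qquad \Theta=1+2\sigma z^eb+z^{2e-2}Pb^2.
\end{equation}
It follows that $g$ is $Q$ times a unit; for a flip use
$g=(Qb)\circ\phi-Qb$. Fix a small interval $I=[-\delta,\delta]$ and
take the parameters much smaller than $\delta^2$. Extend $\Phi|_I$ to
an increasing diffeomorphism of $\R$, depending $C^2$ on all
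variables, without further fixed points. Write $z_n=\Phi^n(z)$. Orbits
are monotone, so for every interval $I'\subset I$,
\begin{equation}\label{E:length}
\sum_{n:\,z_n\in I'}|g(z_n)|\leq|I'|+\sup_{I'}|g|.
\end{equation}
If $z,z_n\in I$ and $g(z)\neq0$, we have the distortion estimates
\begin{equation}\label{E:dist}
c\,\frac{g(z_n)}{g(z)}\leq(\Phi^n)'(z)\leq C\,\frac{g(z_n)}{g(z)},
\qquad\frac{|(\Phi^n)''(z)|}{(\Phi^n)'(z)}\leq\frac{C}{|g(z)|}.
\end{equation}
Indeed, let $n>0$. Then $g(z_{j+1})/g(z_j)=\Phi'(\xi_j)$ with
$|\xi_j-z_j|\leq|g(z_j)|$, so the first estimate follows from
\eqref{E:length}. The second follows from the first, from
\eqref{E:length}, and from
$(\Phi^n)''/(\Phi^n)'=\sum_{j<n}(\Phi''/\Phi')(z_j)(\Phi^j)'(z)$. The
case $n<0$ is obtained by inversion.

\begin{lemma}\label{L:decay}
Let $\bar z\neq0$ be small, and suppose that $\phi^k(\bar z)\to0$ as
$k\to+\infty$ for $\nu=t=0$. Then
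$$|(\phi^k)'(z)|+|(\phi^k)''(z)|\leq C(1+k)^{-3/2},\qquad k\geq0,$$
for all $(z,\nu,t)$ in a neighborhood of $(\bar z,0,0)$, provided that
$\nu\leq0$ in the case of a saddle-node. The same statement holds for
$\phi^{-1}$.
\end{lemma}

\begin{proof}
The sequence $|z_k|$ decreases to $z_*=\sqrt{\max\{-\nu,0\}}$. Put
$y_k=|z_k|-z_*$. Then $|Q(z_k)|\geq y_k^3$, so
$y_{k+1}\leq y_k-cy_k^3$ and $y_k\leq Ck^{-1/2}$. Since $|Q(z_k)|$ is
decreasing,
$$k|Q(z_{2k})|\leq C\sum_{j\geq k}|g(z_j)|=Cy_k.$$
Hence $|g(z_k)|\leq Ck^{-3/2}$. As $g(z)$ is bounded away from zero,
\eqref{E:dist} gives the estimate for $\Phi$, and therefore for
$\phi$. The proof for $\phi^{-1}$ is the same.
\end{proof}

For a function $V(z,\nu,t)$ and a function $m(\nu,t)$ let
$$\Lambda(V,m)=V\circ\phi-\phi'V-m\,\partial_\nu\phi.$$
The vector field $V\partial_z+m\partial_\nu+\partial_t$ is invariant
under $(z,\nu,t)\mapsto(\phi,\nu,t)$ exactly when
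$\Lambda(V,m)=\partial_t\phi$. We write $\phi^*V=(V\circ\phi)/\phi'$.

\begin{theorem}\label{T:center}
Near the origin there exist a continuous function $V$ and a regular
function $m$ such that\\
(i) $\Lambda(V,m)=\partial_t\phi$;\\
(ii) $|V(z,\nu,t)-V(\tilde z,\nu,t)|\leq C\omega(|z-\tilde z|)$;\\
(iii) $m=0$ for $\nu=0$.
\end{theorem}

\begin{proof}
Call a function $S$ \emph{negligible} if it is continuous, is $C^1$ in
$z$, and satisfies $|S|\leq CQ^2$ and $|S'|\leq C|Q|$.

We first find pairs $(V_j,m_j)$, $0\leq j\leq e$, satisfying (ii) and
(iii), such that $\Lambda(V_j,m_j)-Qq_j$ is negligible. Here $q_j$ is
regular and $q_j(z,0,0)$ vanishes at $z=0$ to order exactly $j$. For
$j=0$ we use
$$\Lambda(z,2\nu)=-Q\,(eb+zb'+2\nu\partial_\nu b).$$
For a flip and $j=1$ we use
$$\Lambda(zQ,0)=Qz\big((1-Pb)^2\Theta-\phi'\big),$$
where the last factor equals $2$ at the origin. For $j=e$ let
$v_0=g/\sqrt{\Phi'}$. Taylor's formula gives
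$$g\circ\Phi=g(\Phi'+\tfrac12\Phi''g+g^2r_1),\qquad
\Phi'\circ\Phi=\Phi'+\Phi''g+g^2r_2$$
with $r_1,r_2$ regular. So $\Phi^*v_0-v_0$ is a regular multiple of
$Q^3$. Put $v=v_0$ if $e=1$, and $v=v_0+\phi^*v_0$ if $e=2$. Then $v$
is $Q$ times a unit, because $\phi^*Q/Q=1$ at the origin, and
$\phi^*v-v=\Phi^*v_0-v_0$. The function $V_e=v\log|P|$ is a regular
multiple of $P\log|P|$, so it satisfies (ii). Moreover,
$$\Lambda(V_e,0)=(v\circ\phi)\log\Theta+\phi'(\phi^*v-v)\log|P|.$$
The first term has the required form by \eqref{E:Theta}, and the
second is negligible.

Every regular germ $q$ is congruent modulo $Q$ to a polynomial in $z$
of degree at most $e$ with coefficients regular in $(\nu,t)$. Indeed,
Whitney's theorem on even functions \cite{Wh} gives
$q(z,-z^2,t)=\alpha_0(z^2,t)+z\alpha_1(z^2,t)$ with $\alpha_i$
regular. Then $q=\alpha_0(-\nu,t)+z\alpha_1(-\nu,t)+P\tilde q$, and
for a flip we also divide $\tilde q-\tilde q(0,\nu,t)$ by $z$. At
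$\nu=t=0$ the remainder is the Taylor polynomial of $q$. So the
remainders of $q_0,\dots,q_e$ form a basis for small parameters, and
there are regular $c_j(\nu,t)$ with
$\partial_tb\equiv\sum c_jq_j$ modulo $Q$. Thus
$\partial_t\phi-\sum c_j\Lambda(V_j,m_j)$ is negligible.

It remains to solve $\phi^*V-V=S$ for negligible $S$, with $V$
continuous and uniformly Lipschitz in $z$. It suffices to solve
$\Phi^*W-W=S$, for we may then take $V=W$ if $e=1$ and $V=W+\phi^*W$
if $e=2$. Cut off $S$ so that it is supported in the interior of $I$,
and put $S_n=(\Phi^n)^*S$. We have
$S_n'=S'(z_n)-S_n(\Phi^n)''/(\Phi^n)'$. By \eqref{E:dist},
\begin{equation}\label{E:Sn}
|S_n(z)|\leq C|g(z)||g(z_n)|,\qquad|S_n'(z)|\leq C|g(z_n)|
\end{equation}
for $z,z_n\in I$. By \eqref{E:length}, both series
$$W^+=-\sum_{n\geq0}S_n,\qquad W^-=\sum_{n<0}S_n$$
converge on $I$. Their sums solve the equation, are uniformly
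Lipschitz in $z$, and are bounded by $C|g|$.

We have to check continuity in $(z,\nu,t)$. It is clear at the zeros
of $g$. At any other point it suffices that the tails of the series be
uniformly small nearby. For $W^+$ this holds if the forward orbit
leaves $I$. It also holds if the orbit converges to a zero at which
$g$ changes sign. Such a zero lies in arbitrarily small intervals
which are mapped into themselves for all nearby parameters, so
\eqref{E:length} and \eqref{E:Sn} apply. For a flip $g$ changes sign
at every zero, and we take $W=W^+$.

For a saddle-node choose a smooth function $\beta$ equal to $1$ on
$(-\infty,-1]$ and to $0$ on $[1,\infty)$. Put
$S^{\rm l}=\beta(z/\sqrt{|\nu|})S$, where for $\nu=0$ the first factor
is the indicator function of $\{z<0\}$. Since $|Q|\leq2|\nu|$ for
$|z|\leq\sqrt{|\nu|}$, the function $S^{\rm l}$ is negligible. Use
$W^+$ for $S^{\rm l}$ and $W^-$ for $S-S^{\rm l}$. For the first
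series, the only points not covered above have $\nu=0$ and $z<0$. Near
such a point the nonzero terms with $n\geq N$ have
$z_n\in[z_N,\sqrt{|\nu|}]$. This interval is arbitrarily small if $N$
is large and the neighborhood is small. So the tails are small. The
second series is symmetric.
\end{proof}

\section{Extension from the center manifold}

Let $f_{\mu,t}$, with $|t|$ small, be a $C^\infty$ family of
diffeomorphisms such that $f_{\mu,0}=f_\mu$. For a compact set $\Pi$
of parameters let $\cM=M\times\Pi$, and let $F:\cM\to\cM$ be the map
which equals $f_{\mu,t}$ on the fiber over $(\mu,t)$. We write
$x_n=F^n(x)$. A vector is \emph{vertical} if it is tangent to a fiber,
and $TF$ denotes the derivative along the fibers. Embed $M$ in a
Euclidean space, so that vertical vectors at different points can be
subtracted. For $x,y$ in the same fiber, Robbin's metric is
$$d_F(x,y)=\sup_{n\in\Z}|x_n-y_n|.$$

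For an open set $O\subset\cM$, let $\cL(O)$ be the space of bounded
continuous functions $a$ with $|a(x)-a(y)|\leq Cd_F(x,y)$ for $x,y$ in
the same fiber. Its norm is $\|a\|+[a]$, where $\|a\|$ is the supremum
norm and $[a]$ is the best constant $C$. Define $\cB(O)$ in the same
way with $\omega(d_F)$ in place of $d_F$. Then $\cL(O)\subset\cB(O)$
are Banach algebras containing the $C^1$ functions on $\cM$. If $O$ is
invariant, $F^*a=a\circ F$ is an isometry of both. We use the same
notation for vector and matrix valued functions. A vector field
$\bX=X+m\partial_\mu+\partial_t$ is \emph{admissible} if $m$ is a
$C^1$ function on $\Pi$ and $X\in\cB(\cM)$ is vertical.

In this section and the next we fix $\mu_0$ at which $f$ is
transversal, and identify $M$ with the fiber over $(\mu_0,0)$. The set
$\Pi$ is a compact neighborhood of $(\mu_0,0)$, which we shrink
finitely many times. There is one exception:
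\begin{equation}\label{E:side}
\parbox{0.8\textwidth}{if $\gamma$ is a saddle-node and $f$ is not
exponentially transversal at $\mu_0$, we keep only the part
$\{\nu\leq0\}$ of $\Pi$.}
\end{equation}
If $\gamma=\emptyset$ we put $\rho=1$, $O=\cM$ and $\bX_0=\partial_t$,
and the rest of this section is not needed.

Suppose that $\gamma$ has period $k$. Until the end of Section 4 we
replace $F$ by $F^k$, so that $\gamma$ consists of fixed points. This
does not change the spaces $E^s,E^u,E^{ss},E^{uu}$. At one point of
$\gamma$ straighten $C^r$ local center-stable and center-unstable
manifolds of $F$ (see \cite{HPS}) by coordinates $(z,w^s,w^u,\nu,t)$.
Carry these coordinates to the other points of $\gamma$ by the
original map. With $w=(w^s,w^u)$, in each chart
\begin{equation}\label{E:local}
z\circ F=\phi(z)+Rw,\qquad w^s\circ F=B^sw^s,\qquad w^u\circ F=B^uw^u.
\end{equation}
Here $\phi$ is as in Lemma \ref{L:form} and $R,B^s,B^u$ are $C^2$
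matrix functions of all variables. For suitable norms,
$\|B^s\|\leq\lambda$ and $\|(B^u)^{-1}\|\leq\lambda$ with $\lambda<1$.
Let $U$ be a small compact neighborhood of $\gamma$ in $M$ such that
all this holds on a neighborhood of $U\times\Pi$. Extend $z$, $w$ and
$R$ to $C^2$ functions on $\cM$. A full orbit in $U$ has $w=0$, and so
it is a point of $\gamma$.

Fix $\theta\in(\lambda,1)$ and a smooth function $\chi:M\to[0,1]$
which is $0$ near $\gamma$ and $1$ outside $U$. Regard $\chi$ as a
function on $\cM$, and define
$$\rho^\pm(x)=\sup_{n\geq0}\theta^n\chi(x_{\pm n}),\qquad
\rho=\rho^++\rho^-,\qquad O=\{\rho>0\}.$$
These functions are continuous, and
\begin{gather}
\rho(x_n)\leq2\theta^{-|n|}\rho(x),\label{E:rho1}\\
\rho^\pm(x_1)=\theta^{\mp1}\rho^\pm(x)\quad\text{if }
\chi(x)=\chi(x_1)=0.\label{E:rho2}
\end{gather}
So $O$ is open and invariant. Since $\rho>0$ on $M\setminus\gamma$, we
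have $\rho\geq c$ outside any given neighborhood of $\gamma$, once
$\Pi$ is small enough. Let $\rho\cL$ be the space of functions
$\rho a$ with $a\in\cL(O)$, extended by zero to $\cM$ and given the
norm of $a$. Define $\rho\cB$ similarly.

\begin{lemma}\label{L:weight}
The following statements hold.\\
(i) $\rho^\pm/\rho$ and $(\rho\circ F^n)/\rho$ belong to $\cL(O)$.\\
(ii) $\rho\cL\subset\cL(\cM)$ and $\rho\cB\subset\cB(\cM)$, with
bounded inclusions.\\
(iii) A function in $\cL(\cM)$ which agrees near $\gamma$ with an
element of $\rho\cL$ belongs to $\rho\cL$, after shrinking $\Pi$. The
same is true for $\cB$.\\
(iv) $w\in\rho\cL$.
\end{lemma}

\begin{proof}
Call $x,y$ \emph{close} if $d_F(x,y)$ is less than a small constant.
If they are close and $\chi(x_n)\neq\chi(y_n)$, then $x_n$ lies
outside a fixed neighborhood of $\gamma$. Hence $\rho(x_n)\geq c$, and
$\theta^{|n|}\leq C\rho(x)$ by \eqref{E:rho1}. Therefore
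$$|\rho^\pm(x)-\rho^\pm(y)|\leq
\sup_n\theta^{|n|}|\chi(x_n)-\chi(y_n)|\leq C\rho(x)d_F(x,y).$$
Decreasing the small constant, we get
$\rho(x)/2\leq\rho(y)\leq2\rho(x)$ for close pairs. It follows that a
continuous function $u$ belongs to $\rho\cL$ if and only if
\begin{equation}\label{E:crit}
|u(x)|\leq C\rho(x),\qquad|u(x)-u(y)|\leq C\rho(x)d_F(x,y)
\end{equation}
for close pairs, and the best $C$ is an equivalent norm. The same
holds for $\rho\cB$ with $\omega(d_F)$. This proves (i)--(iii).

We check \eqref{E:crit} for $w^s$; the case of $w^u$ is symmetric.
Since $\rho\geq1$ outside $U\times\Pi$, let $x\in U\times\Pi$. Let
$n\leq\infty$ be maximal with $x_0,\dots,x_{-n}\in U\times\Pi$. If $y$
is close to $x$, then \eqref{E:local} applies along both backward
segments. If $n=\infty$, then $w^s(x)=w^s(y)=0$. Otherwise
$w^s(x)=B^s(x_{-1})\cdots B^s(x_{-n})w^s(x_{-n})$, and likewise for
$y$. So
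$$|w^s(x)|\leq C\lambda^n,\qquad
|w^s(x)-w^s(y)|\leq C(n+1)\lambda^nd_F(x,y).$$
Since $\rho(x)\geq\theta^{n+1}$ and $\lambda<\theta$, (iv) follows.
\end{proof}

The coordinate $z$ does not evolve exactly by $\phi$. We now correct
it.

\begin{lemma}\label{L:phase}
There is a function $\zeta$ such that $\zeta-z\in\rho\cL$ and
$\zeta\circ F=\phi(\zeta)$ on a neighborhood of $\gamma$ in $\cM$.
\end{lemma}

\begin{proof}
The operators $\theta^{\pm1}F^*-\sigma$ are inverted on $\cL(O)$ by
geometric series. Put
$$\Sigma a=\frac{\rho^-}{\rho}(\theta F^*-\sigma)^{-1}a
+\frac{\rho^+}{\rho}(\theta^{-1}F^*-\sigma)^{-1}a.$$
Then $\|\Sigma a\|\leq\|a\|/(1-\theta)$ and
$[\Sigma a]\leq[a]/(1-\theta)+C\|a\|$. By \eqref{E:rho2}, near
$\gamma$ we have
\begin{equation}\label{E:Sigma}
(F^*-\sigma)(\rho\,\Sigma a)=\rho a.
\end{equation}

After shrinking $\Pi$, we can choose a function $\phi_1$ on
$\R\times\Pi$ which equals $\phi-\sigma z$ near the origin, with
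$|\phi_1'|\leq(1-\theta)/2$ and $\phi_1''$ bounded. Let
$$G(a)=\frac{\phi_1(z+\rho a)-\phi_1(z)}{\rho}
=a\int_0^1\phi_1'(z+s\rho a)\,ds.$$
As a function of $(z,\rho,a)$, this has derivative at most
$(1-\theta)/2$ in absolute value with respect to $a$. Its other two
derivatives are bounded when $a$ is bounded. By Lemma \ref{L:weight},
the map $\Gamma(a)=\Sigma(G(a)-Rw/\rho)$ preserves $\cL(O)$. It
contracts the supremum norm by $1/2$, and satisfies
$[\Gamma(a)]\leq[a]/2+C$ on each set bounded in that norm. So the
iterates $\Gamma^n(0)$ converge uniformly and stay bounded in
$\cL(O)$. Their limit $a\in\cL(O)$ is a fixed point. By
\eqref{E:Sigma}, the function $u=\rho a$ satisfies
$$u\circ F-\sigma u=\phi_1(z+u)-\phi_1(z)-Rw$$
near $\gamma$; outside $O$ both sides vanish. By \eqref{E:local},
$\zeta=z+u$ has the required property.
\end{proof}

For $x$ near $\gamma$, let $\hat x$ be the point of the same chart and
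fiber with coordinates $z=\zeta(x)$, $w=0$. The map $x\mapsto\hat x$
commutes with $F$ near $\gamma$, and the coordinates of $x-\hat x$
belong to $\rho\cL$. Let $DF$ be the full Jacobian matrix in our
coordinates. Then $DF(x)-DF(\hat x)$ is a $C^1$ function of
$(x,\hat x)$ applied linearly to $x-\hat x$, and the same holds for
$F^{-1}$. Hence
\begin{equation}\label{E:Jac}
DF^{\pm1}(x)-DF^{\pm1}(\hat x)\text{ agrees near $\gamma$ with an
element of }\rho\cL.
\end{equation}

\begin{theorem}\label{T:ext}
There is an admissible vector field $\bX_0$, tangent to $\{\nu=0\}$,
such that $\bX_0-F_*\bX_0$ is vertical and belongs to $\rho\cB$.
\end{theorem}

\begin{proof}
Take $V,m$ from Theorem \ref{T:center}, and near $\gamma$ let
$\bX_0=V(\zeta)\partial_z+m\partial_\nu+\partial_t$. Extend it by a
partition of unity to a vector field on $\cM$ covering the same field
on $\Pi$. It is admissible because $\zeta\in\cL(\cM)$. The field
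$\bX_0\circ F-DF\,\bX_0$ is vertical and belongs to $\cB(\cM)$. By
Theorem \ref{T:center}(i) and Lemma \ref{L:phase}, near $\gamma$ its
coordinates are $(DF(\hat x)-DF(x))\bX_0(x)$. So it belongs to
$\rho\cB$ by \eqref{E:Jac} and Lemma \ref{L:weight}(iii). By Lemma
\ref{L:weight}(i), so does its composition with $F^{-1}$.
\end{proof}

\section{Construction of a right inverse}

We keep the notation of Section 3. Our aim is the following theorem.

\begin{theorem}\label{T:inverse}
If $\Pi$ is small enough, there is a bounded linear operator $J$ from
the vertical fields in $\rho\cB$ to the vertical fields in $\cB(\cM)$
such that $(1-F_*)JZ=Z$ for all $Z$.
\end{theorem}

A \emph{kernel} on an open set $O'\subset O$ is a sequence
$K=(K_k)_{k\in\Z}$, where $K_k(x)$ is a linear map from the vertical
space at $x$ to that at $x_k$, such that
$$\|K_k\|_{\cL(O')}\leq C(1+|k|)^{-3/2}.$$
Here linear maps are viewed as matrices by extending them by zero on
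the normal spaces of $M$. A kernel on $O$ acts on bounded vertical
fields by
$$(K\eta)(x)=\sum_kK_k(x_{-k})\eta(x_{-k}).$$
The first lemma is an elementary statement of Wiener type; compare
\cite{Ja}.

\begin{lemma}\label{L:Wiener}
Let $K$ be a kernel on $O$ with $\sum_k\|K_k(x)\|\leq1/2$ for all $x$.
Then $1-K$ has a bounded inverse on the vertical fields in $\cB(O)$.
\end{lemma}

\begin{proof}
Along the orbit of $x$, the operator $K$ is given by the block matrix
$K^x_{nj}=K_{n-j}(x_j)$. The hypothesis bounds its column sums,
whereas its norm on $\ell^\infty$ is controlled by row sums. Write
$K=K'+K''$, where $K'$ consists of the terms with $|k|\leq L$. The
matrix of $(K')^i$ has column sums at most $2^{-i}$ and vanishes for
$|n-j|>iL$. So its row sums are at most $(2iL+1)2^{-i}$, and the
series $(1-K')^{-1}=\sum_i(K')^i$ converges on $\ell^\infty$. The
$(n,j)$ entry of $K''(K')^i$ has norm at most
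$$C2^{-i}\max\{L,|n-j|-iL\}^{-3/2}.$$
The sum over $j$ is at most $C(i+1)2^{-i}L^{-1/2}$. Hence
$K''(1-K')^{-1}$ has norm at most $CL^{-1/2}$, which is less than
$1/2$ for large $L$. Thus
$$1-K=\big(1-K''(1-K')^{-1}\big)(1-K')$$
is invertible along every orbit, with a uniform bound. The series
converge uniformly in $x$, so the inverse preserves bounded continuous
vertical fields.

Let $\xi\in\cB(O)$ and $\eta=(1-K)^{-1}\xi$. Denote by $\xi^x,\eta^x$
the sequences of their values along the orbit of $x$. For $x,y$ in one
fiber,
$$(1-K^x)(\eta^x-\eta^y)=\xi^x-\xi^y+(K^x-K^y)\eta^y.$$
Since $d_F$ is invariant, the right side has $\ell^\infty$ norm at
most $C\|\xi\|_{\cB(O)}\,\omega(d_F(x,y))$. The lemma follows.
\end{proof}

Next we describe $E^s_x$ when $x\in M\setminus\gamma$ and $x_n$
converges to a point of $\gamma$. Fix $n_0$ so large that $x_n$ is
very close to $\gamma$ for $n\geq n_0$. Put
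$\bar z=\zeta(x_{n_0})$ and $a_n=(\phi^{n-n_0})'(\bar z)$.

\begin{lemma}\label{L:asymp}
There is a linear form $\ell$ on $E^s_x$ such that
$$TF^n(v)=\ell(v)a_n\partial_z+o(\theta^n),\qquad v\in E^s_x.$$
It vanishes on $E^{ss}_x$, and it vanishes identically if $\bar z=0$.
\end{lemma}

\begin{proof}
Let $v_n=(v^c_n,v^s_n,v^u_n)$ be the coordinates of $TF^n(v)$. We have
$v_n\to0$ and $\rho(x_n)=O(\theta^n)$. By \eqref{E:Jac},
$v_{n+1}=T_{\hat x_n}F(v_n)+o(\theta^n)$. In particular,
$$v^s_{n+1}=B^s(\hat x_n)v^s_n+o(\theta^n),\qquad
v^u_{n+1}=B^u(\hat x_n)v^u_n+o(\theta^n).$$
Solve the first recursion forward and the second backward from
$+\infty$. As $\lambda<\theta$, both components are $o(\theta^n)$.
Hence $v^c_{n+1}=\phi'(\zeta(x_n))v^c_n+r_n$ with $r_n=o(\theta^n)$.
Since $a_{n+1}/a_n=\phi'(\zeta(x_n))\to\pm1$, the limit
$\ell(v)=\lim v^c_n/a_n$ exists, and
$$v^c_n-\ell(v)a_n=-\sum_{j\geq n}r_j\,a_n/a_{j+1}=o(\theta^n).$$
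Finally $|a_n|^{1/n}\to1$, and $|a_n|=1$ if $\bar z=0$. This gives the
last two assertions.
\end{proof}

Let $H$ be a kernel on $O'$, and let $A\in\cL(O')$ be a field of
endomorphisms of the vertical spaces. The \emph{remainder} of $(A,H)$
is the sequence
\begin{equation}\label{E:rem}
K_k=\frac{\rho}{\rho\circ F^k}
\big(\delta_{k0}A-H_k+TF\,H_{k-1}\big).
\end{equation}
At each point it depends linearly on the values of $A$ and $H$ at that
point.

\begin{lemma}\label{L:param}
Every $x\in M$ has a neighborhood $W$ in $\cM$ with a kernel $H$ on
$W\cap O$ such that the remainder $K$ of $(1,H)$ is a kernel and
$\sum_k\|K_k(y)\|\leq1/2$ for $y\in W\cap O$.
\end{lemma}

\begin{proof}
We split the identity near $x$ as $A^++A^-$. If $x\in\gamma$, extend
the spectral projections of $T_xF$ to smooth fields
$\mathsf P^s,\mathsf P^c,\mathsf P^u$ with sum $1$, and put
$$A^+=\mathsf P^s+\frac{\rho^+}{\rho}\mathsf P^c,\qquad
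A^-=\mathsf P^u+\frac{\rho^-}{\rho}\mathsf P^c.$$
If $x\notin\gamma$, use \eqref{E:T} to choose smooth fields $A^\pm$
whose images at $x$ lie in $E^s_x$ and $E^u_x$, respectively. If $f$
is exponentially transversal at $\mu_0$, take the images in $E^{ss}_x$
and $E^{uu}_x$.

It suffices to find, for each of $A^\pm$, a kernel whose remainder is
a kernel with sum of norms at most $1/4$. We do this for $A^+$. The
same construction for $F^{-1}$ and $A^-$ gives a kernel $\tilde H$
with remainder $\tilde K$. Then $H_{-k}=-TF^{-1}\tilde H_{k-1}$ has
remainder $K_{-k}=\tilde K_k$ for $F$, which settles the case of
$A^-$.

First try $H_k=TF^kA^+$ for $0\leq k<n$, and $H_k=0$ otherwise. The
only term of the remainder is
$$K_n(y)=\frac{\rho(y)}{\rho(y_n)}\,T_yF^nA^+(y),$$
which belongs to $\cL(W\cap O)$ by Lemma \ref{L:weight}(i). There are
four cases, and this choice works in the first three.

(1) $x\in\gamma$. By \eqref{E:rho1} and \eqref{E:rho2}, for $y\in O$
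sufficiently close to $x$,
$$\|K_n(y)\|\leq2\theta^{-n}\|T_yF^n\mathsf P^s\|
+\theta^n\|T_yF^n\mathsf P^c\|.$$
The right side is continuous in $y$, and at $x$ it is at most
$C(\lambda/\theta)^n+C\theta^n$. Take $n$ large and then $W$ small.

(2) $x\notin\gamma$ and $x_n$ does not converge to a point of
$\gamma$. Then $x_n\notin U$, and so $\rho(x_n)\geq1$, for infinitely
many $n$. For a large such $n$ we have $\|K_n(x)\|<1/4$. This persists
near $x$, because $x\in O$.

(3) $x\notin\gamma$, $x_n$ converges to a point of $\gamma$, and
$\ell\circ A^+(x)=0$. By Lemma \ref{L:asymp} and \eqref{E:rho1},
$K_n(x)\to0$. We conclude as in (2).

(4) As in (3), but $\ell\circ A^+(x)\neq0$. Then $\bar z\neq0$ and
$\phi^k(\bar z)\to0$. If $\gamma$ is a saddle-node, our choice of
$A^+$ and Lemma \ref{L:asymp} show that we are in the situation
\eqref{E:side}. So Lemma \ref{L:decay} applies.

In this case we continue the central component until the orbit leaves
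a neighborhood of $\gamma$. Choose, independently of $x$, a smooth
function $\psi:M\to[0,1]$ equal to $1$ near $\gamma$. Take its support
so small that $\chi=0$ and $\zeta\circ F=\phi(\zeta)$ on a
neighborhood of it. Put
$$Y=\psi\partial_z,\qquad
\Delta=TF(Y)-\psi\,\phi'(\zeta)\,Y\circ F.$$
Near $\gamma$ the coordinates of $\Delta(y)$ are
$(DF(y)-DF(\hat y))\partial_z$. So for small $\Pi$ we have
$\Delta\in\rho\cL$, and also $\rho\geq c$ on $\{\psi\neq1\}$. We may
assume that $\psi(x_k)=1$ for $k\geq n_0$. For $y$ near $x$ and
$k\geq n_0$ put
$$a_k(y)=(\phi^{k-n_0})'(\zeta(y_{n_0}))\,\Psi_k(y),\qquad
\Psi_k(y)=\prod_{j=n_0}^{k-1}\psi(y_j).$$
Then $a_k(x)=a_k$, and by Lemma \ref{L:phase},
\begin{equation}\label{E:rec}
a_{k+1}(y)=a_k(y)\,\psi(y_k)\,\phi'(\zeta(y_k)).
\end{equation}

The seminorms $[\Psi_k]$ are bounded. Indeed, suppose that
$d_F(y,y')$ is small and $\Psi_k$ is nonzero at one of the two points.
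Then $\chi(y_j)=\chi(y'_j)=0$ for $n_0\leq j<k$, so $\rho(y_j)$ and
$\rho(y'_j)$ are at most $\theta^{j-n_0}+\theta^{k-j}$. Hence all but
a bounded number of the factors equal $1$ at both points. Together
with Lemma \ref{L:decay}, this gives a neighborhood $W_0\subset O$ of
$x$ such that
\begin{equation}\label{E:ak}
\|a_k\|_{\cL(W_0)}\leq C(1+k)^{-3/2}.
\end{equation}

Extend $\ell\circ A^+(x)$ to a smooth field $\tilde\ell$ of linear
forms. For $n>n_0$ keep $H_k$ as before when $k<n$, and put
$$H_k(y)=a_k(y)\,Y(y_k)\,\tilde\ell(y),\qquad k\geq n.$$
By \eqref{E:rec}, the nonzero terms of the remainder are
\begin{align*}
K_n(y)&=\frac{\rho(y)}{\rho(y_n)}
\big(T_yF^nA^+(y)-a_n(y)Y(y_n)\tilde\ell(y)\big),\\
K_{k+1}(y)&=\rho(y)\,a_k(y)\,
\frac{\Delta(y_k)}{\rho(y_{k+1})}\,\tilde\ell(y),\qquad k\geq n.
\end{align*}
We have $\Delta/(\rho\circ F)\in\cL(O)$. So \eqref{E:ak} shows that
$H$ and $K$ are kernels on $W_0$, and that
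$\sum_{k>n}\|K_k(y)\|\leq Cn^{-1/2}$ with $C$ independent of $n$. By
Lemma \ref{L:asymp}, $K_n(x)\to0$. Take $n$ large and then
$W\subset W_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:inverse}]
For small $\Pi$, finitely many of the neighborhoods in Lemma
\ref{L:param} cover $\cM$. Patch their kernels by a smooth partition
of unity. We obtain a kernel $H$ on $O$, and the remainder $K$ of
$(1,H)$ is the corresponding convex combination of the local
remainders. So $K$ satisfies the hypothesis of Lemma \ref{L:Wiener}.

Let $\eta\in\cB(O)$ be vertical. By Lemma \ref{L:weight}(ii), the
$k$th term of the series $H(\rho\eta)$, extended by zero outside $O$,
has norm at most $C(1+|k|)^{-3/2}\|\eta\|_{\cB(O)}$ in $\cB(\cM)$. So
the series converges in $\cB(\cM)$. By \eqref{E:rem},
$$(1-F_*)H(\rho\eta)=\rho\,(1-K)\eta.$$
Therefore $JZ=H\big(\rho\,(1-K)^{-1}(Z/\rho)\big)$ is the required
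operator.
\end{proof}

\section{Proofs of Theorems \ref{T:main}--\ref{T:left}}

From now on $F$ is again the map defined by $f_{\mu,t}$, rather than
an iterate.

\begin{lemma}\label{L:unique}
An $F$-invariant admissible vector field is uniquely integrable.
\end{lemma}

\begin{proof}
Integral curves exist by Peano's theorem. Let $x(t)$ and $y(t)$ be two
of them with $x(t_0)=y(t_0)$. The field on $\Pi$ is $C^1$, so they lie
in the same fiber for all $t$. By invariance, $F^n(x(t))$ and
$F^n(y(t))$ are integral curves for every $n$. Hence
$D(t)=d_F(x(t),y(t))$ is Lipschitz. Integrating the vertical component
and taking the supremum over $n$, we get
$$D(t)\leq C\,\Big|\int_{t_0}^t\omega(D(s))\,ds\Big|.$$
Since $\int_0^1ds/\omega(s)=\infty$, Osgood's lemma gives $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $f_{\mu,t}$ be a family as in Section 3, and let $\mu_0\in[0,1]$.
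The exception \eqref{E:side} does not occur. Let $k$ be the period of
$\gamma$, with $k=1$ if $\gamma=\emptyset$. By Theorems \ref{T:ext}
and \ref{T:inverse}, the field
$$\bX_1=\bX_0-J(\bX_0-F^k_*\bX_0)$$
is $F^k$-invariant over a neighborhood of $(\mu_0,0)$. It is
admissible for $F$, since $d_{F^k}\leq d_F$. So
$\frac1k\sum_{j=0}^{k-1}F^j_*\bX_1$ is admissible and $F$-invariant.

Patch finitely many such fields by a partition of unity in $\mu$. We
choose the neighborhoods of bifurcation values so that their closures
avoid $\mu=0$ and $\mu=1$. This gives an invariant admissible field
$\bX$ over $[0,1]\times[-\tau,\tau]$ for some $\tau>0$, with $m=0$
near $\mu=0$ and $\mu=1$. Its integral curves exist for $|t|\leq\tau$
and are unique by Lemma \ref{L:unique}. By the Arzel\`a--Ascoli
theorem they depend continuously on their initial points. The flow
commutes with $F$ and covers a flow of the parameters. So its time $t$
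map is a conjugacy from $f$ to the arc $f_{\cdot,t}$. As $\bX$ is
bounded, this conjugacy tends to the identity when $t\to0$.

Suppose now that $f$ is not structurally stable. Then there are
$\varepsilon>0$ and arcs $f^{(i)}\to f$ none of which is conjugate to
$f$ by a conjugacy $\varepsilon$-close to the identity. Write
$f^{(i)}_\mu(x)=\exp_{f_\mu(x)}\xi_i(x,\mu)$, where $\xi_i\to0$ in
$C^\infty$. Choose smooth functions $\beta_i(t)$ with disjoint compact
supports and $\beta_i(2^{-i})=1$. Passing to a subsequence of the
arcs, we may assume that $\|\beta_i\xi_i\|_{C^i}\leq2^{-i}$. Then
$$f_{\mu,t}(x)=\exp_{f_\mu(x)}\sum_i\beta_i(t)\xi_i(x,\mu)$$
is a $C^\infty$ family of diffeomorphisms for small $t$. It equals $f$
at $t=0$ and $f^{(i)}$ at $t=2^{-i}$. For large $i$ this contradicts
the preceding paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:DA}]
Near $0$ choose linear coordinates $(z,y)\in\R\times\R^{d-1}$ such
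that $A(z,y)=(-\lambda z,By)$, with $0<\lambda<1$ and $\|B^{-1}\|<1$
for a Euclidean norm. Let $\alpha$ be a smooth even function with
small support and zero integral, such that $\alpha(s)=1-s^2$ near $0$
and $-\lambda<\alpha(s)<1$ for $s\neq0$. Let
$\beta:[0,\infty)\to[0,1]$ be smooth with small support, such that
$\beta(s)=1-s$ near $0$ and $\beta(s)<1$ for $s>0$. For $\mu\in[0,1]$
put
$$a_\mu(z,y)=\lambda+\mu\,\alpha(z)\beta(|y|^2),\qquad
f_\mu(z,y)=\Big(-\int_0^za_\mu(s,y)\,ds,\ By\Big).$$
Outside the chart let $a_\mu=\lambda$ and $f_\mu=A$. Since $a_\mu>0$,
the map $f_\mu$ is a local diffeomorphism homotopic to $A$, hence a
diffeomorphism.

The derivative of $f_\mu$ multiplies $\partial_z$ by $-a_\mu$ and
induces $B$ on the quotient. Suppose that $a_\mu\leq1$ along the
backward orbit of $x$. Then
\begin{equation}\label{E:comp}
E^u_x+\R\partial_z=T_x\mathbb{T}^d.
\end{equation}
Indeed, the components of an orbit of tangent vectors satisfy
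$v^y_n=B^nv^y_0$ and $v^z_{n+1}=-a_\mu(x_n)v^z_n+O(|v^y_n|)$. For any
$v^y_0$, summing this recursion from $-\infty$ gives a solution which
decays exponentially as $n\to-\infty$. In the same way, a compact
invariant set on which $a_\mu<1$ is hyperbolic with stable bundle
$\R\partial_z$. In particular $f_\mu$ is Anosov for
$\mu<\mu_0=1-\lambda$.

On the center manifold $\{y=0\}$ we have
$\phi_\mu(z)=-(\lambda+\mu)z+\mu z^3/3$ near $0$. So the origin is a
generically unfolded flip at $\mu_0$. We have $a_{\mu_0}<1$ away from
the origin, so \eqref{E:comp} holds everywhere. Let $x\neq0$. If its
forward orbit does not converge to $0$, then
$a_{\mu_0}(x_n)\leq1-c$ infinitely often, and $\partial_z\in E^s_x$.
If it converges to $0$, then eventually $y=0$ and $z\neq0$, and
$\partial_z\in E^s_x$ by Lemma \ref{L:decay}. So the family is
transversal at $\mu_0$. The whole line through $0$ in the direction
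$\partial_z$ is attracted to $0$ by $f_{\mu_0}$. This line is
injectively immersed and recurrent. So it crosses the local unstable
manifold $\{z=0\}$ transversally at points other than $0$.

Let $\mu$ be slightly larger than $\mu_0$. Then $0$ is a source, and
$N=\{a_\mu\geq1\}$ is a small neighborhood of $0$ on which
$a_\mu=\lambda+\mu(1-z^2)(1-|y|^2)$. If $(z,y)\in N$, then
$a_\mu(s,B^{-1}y)\geq1$ for $|s|\leq|z|$. So $f_\mu^{-1}$ maps $N$
into $N$ without increasing $|z|$. Along a backward orbit in $N$ we
therefore have $y\to0$, while $|z|$ tends to a number $z_\infty$ with
$\int_0^{z_\infty}(a_\mu(s,0)-1)\,ds=0$. The integrand is positive for
$0\leq s<z_\infty$, so $z_\infty=0$. Thus $N$ lies in the basin of the
source. The complement of the basin is an attractor on which
$a_\mu<1$, so it is hyperbolic. In the basin $E^u_x$ is the whole
tangent space. Hence \eqref{E:T} holds with $\gamma=\emptyset$.

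Restrict the family to $[0,\mu_1]$, with $\mu_1$ slightly larger than
$\mu_0$, and rescale the parameter. The resulting arc is structurally
stable by Theorem \ref{T:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:left}]
For a family $f_{\mu,t}$, let $\mu=\mu_1(t)$ be the curve $\{\nu=0\}$
through $(\mu_1,0)$. By hypothesis the side $\nu\leq0$ is
$\mu\leq\mu_1(t)$. Theorems \ref{T:ext} and \ref{T:inverse} hold on
this side, by \eqref{E:side}. Patch the local fields as in the proof
of Theorem \ref{T:main}, using only the field constructed at $\mu_1$
near the curve. We obtain an invariant admissible field over
$\{0\leq\mu\leq\mu_1(t),\ |t|\leq\tau\}$ which is tangent to
$\{\mu=0\}$ and to $\{\nu=0\}$. Its flow conjugates $f|_{[0,\mu_1]}$
to $f_{\cdot,t}|_{[0,\mu_1(t)]}$. The last paragraph of that proof now
applies without change.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} J. An, \emph{H\"older stability of diffeomorphisms},
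arXiv:0708.4076.

\bibitem{HPS} M. Hirsch, C. Pugh, M. Shub, \emph{Invariant manifolds},
Lecture Notes in Math. 583, Springer, 1977.

\bibitem{Ja} S. Jaffard, \emph{Propri\'et\'es des matrices ``bien
localis\'ees'' pr\`es de leur diagonale et quelques applications},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 461--476.

\bibitem{Ma} R. Ma\~n\'e, \emph{Characterizations of AS
diffeomorphisms}, in: Geometry and topology, Lecture Notes in Math.
597, Springer, 1977, 389--394.

\bibitem{Mo} J. Moser, \emph{On the volume elements on a manifold},
Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem{NPT1} S. Newhouse, J. Palis, F. Takens, \emph{Stable arcs of
diffeomorphisms}, Bull. Amer. Math. Soc. 82 (1976), 499--502.

\bibitem{NPT2} S. Newhouse, J. Palis, F. Takens, \emph{Bifurcations
and stability of families of diffeomorphisms}, Publ. Math. IH\'ES 57
(1983), 5--71.

\bibitem{No} E. Nozdrinova, O. Pochinka, E. Tsaplina, \emph{Scenario
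of a mildly stable transition from codimensional one Anosov
diffeomorphism to a DA-diffeomorphism}, Nonlinearity (2025).

\bibitem{Rb} J. Robbin, \emph{A structural stability theorem}, Ann. of
Math. 94 (1971), 447--493.

\bibitem{Ro1} C. Robinson, \emph{Structural stability of $C^1$
diffeomorphisms}, J. Differential Equations 22 (1976), 28--73.

\bibitem{Ro2} C. Robinson, \emph{Global structural stability of a
saddle node bifurcation}, Trans. Amer. Math. Soc. 236 (1978),
155--171.

\bibitem{Sm} S. Smale, \emph{Differentiable dynamical systems}, Bull.
Amer. Math. Soc. 73 (1967), 747--817.

\bibitem{Ti1} S. Tikhomirov, \emph{Discontinuous generalized
hyperbolicity and structural stability}, arXiv:2610.04179.

\bibitem{Ti2} S. Tikhomirov, \emph{Structural stability of
endomorphisms: generalized hyperbolicity approach}, arXiv:2612.33691.

\bibitem{Wh} H. Whitney, \emph{Differentiable even functions}, Duke
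Math. J. 10 (1943), 159--160.

\end{thebibliography}

\end{document}
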